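\documentclass[12pt,reqno]{article}
\usepackage[a4paper,width=170mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,braket}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\St}{St}

\begin{document}
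\title{Axiomatization of State-Sum Wave Functions\\ in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
State-sum models, such as those of Levin--Wen, Walker--Wang and Dijkgraaf--Witten, are the standard renormalization fixed points for topological order. We characterize their wave functions in every spatial dimension $n\geq2$. Consider a family of states on the triangulations of the $n$-sphere, with an arbitrary finite-dimensional Hilbert space on each simplex, in which every Pachner move is implemented by a fixed local isometry. From such a family we reconstruct labels on the faces of every dimension, their quantum dimensions, and a unitary solution of the higher pentagon equations. We prove that the states are the resulting state-sum wave functions, up to entangled pairs between neighbouring sites and one-site isometries. Reflection positivity is not assumed. We also show that every reflection-positive family of unit vectors is such a fixed point. For $n=2$ the models obtained are the multifusion Levin--Wen models.
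\end{abstract}
\tableofcontents

\section{Introduction}

A topologically ordered ground state is expected to forget the lattice on which it lives. In the renormalization-group description, a gapped quantum liquid is a family of states on different lattices that are related by local unitary transformations \cite{CGW,ZW}, and at a fixed point these relations are exact. The Levin--Wen wave functions \cite{LW} are fixed points in this sense \cite{KRV}. So are the wave functions of the other unitary state sums, which include the Dijkgraaf--Witten models in all dimensions \cite{DW} and the Crane--Yetter--Walker--Wang models in three \cite{CY,WaWa}.

The classification of topological order by higher categories rests on the converse expectation, that a fixed point has to be a state sum. Chen, Gu and Wen \cite{CGW} derived the pentagon equation in two dimensions, starting from an ansatz in which labels on edges are already present. Bauer, Eisert and Wille \cite{BEW} argue that state sums are universal among topological tensor-network path integrals with a topological boundary, and Gaiotto and Johnson-Freyd \cite{GJF} give a categorical account of a related statement. Both begin with more structure than a family of wave functions. Liu \cite{Liu} constructs a unitary TQFT in any dimension from a reflection-positive functional on the lattices in $\mathbb S^n$, assuming complete finiteness; see also \cite{Wal,Wes}. That construction does not identify the given wave functions with the ground states of a state sum. The entanglement bootstrap gives a circuit equivalence with string-nets in two dimensions \cite{KR}, and its assumptions have recently been put in a form that applies in all dimensions \cite{KKR}.

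The closest result is that of Liu and Zhao \cite{LZ}. They characterize the Levin--Wen wave functions on $\mathbb S^2$ by six axioms: homeomorphism invariance, superposed reflection positivity, multiplicativity, topological connectedness, local non-degeneracy and commutativity. They leave higher dimensions as an open problem.

There are two obstacles in higher dimensions. First, a state sum has labels and weights on faces of every dimension, whereas a wave function comes with one unstructured Hilbert space per site. In \cite{LZ} the weights are found by a computation in a fusion category, and no such category is available in advance. Second, without reflection positivity nothing relates a lattice to its mirror image, so it is unclear where a unitary theory could come from. We overcome both, using two axioms.

\begin{thmalpha}[Theorem~\ref{thm:main} and Proposition~\ref{prop:verify}, informal]\label{A}
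Let $n\geq 2$. Let $\psi$ be a family of unit vectors, one for each ordered triangulation of $\mathbb S^n$, with the following properties:
\begin{enumerate}
\item Homeomorphism invariance: the vector depends only on the combinatorial type of the triangulation;
\item Fixed point: each Pachner move is implemented by a partial isometry that acts on the simplices of the move and does not depend on the rest of the lattice.
\end{enumerate}
Then there is a unitary state sum whose wave functions become $\psi$ after placing an entangled pair across each $(n-1)$-face and applying a product of one-site isometries. Conversely, the wave functions of any unitary state sum, with any such pairs, satisfy both axioms.
\end{thmalpha}

The pair on a face depends only on the label of that face, so the pairs are created by a circuit of bounded depth. The emergent state sum is a direct sum of indecomposable ones. Each summand has a commuting-projector Hamiltonian on every closed oriented PL $n$-manifold, with a unique ground state on the sphere and locally indistinguishable ground states in general (Propositions~\ref{prop:ham} and~\ref{prop:unique}).

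The labels and weights come from the following rigidity theorem. Its case $n=2$, $D$ a triangle, gives the factor $d_id_jd_k$ found in \cite{LZ}.

\begin{thmalpha}[Corollary~\ref{cor:B}]\label{B}
Under the same two axioms, there are finite sets of labels for the faces of each dimension, a positive weight $\omega$ for each label, and a density matrix $r_x$ for each label $x$ of an $(n-1)$-face, with the following property. The reduced density matrix of any ball $D$, restricted to its support, is unitarily equivalent to
\begin{equation*}
\bigoplus_{\ell}\ \prod_{f\subset\partial D}\omega(\ell(f))\ \cdot\ \mathrm{Id}_{V(\ell)}\otimes\bigotimes_{\varphi\subset\partial D}r_{\ell(\varphi)} .
\end{equation*}
Here $\ell$ runs over the labellings of $\partial D$, $V(\ell)$ is a multiplicity space, $f$ runs over all faces including the empty one, and $\varphi$ runs over the $(n-1)$-faces.
\end{thmalpha}

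The weights that first appear in the proof are complex. Their phases satisfy a Dehn--Sommerville type relation, which allows us to move them from the interior of any ball to its boundary. This is how reflection positivity emerges, up to one-site unitaries. When reflection positivity is assumed, the second axiom becomes redundant.

\begin{thmalpha}[Corollary~\ref{cor:C}, informal]\label{C}
A homeomorphism-invariant family of unit vectors has superposed reflection positivity if and only if it consists of the wave functions of a unitary state sum with entangled pairs, embedded by one fixed one-site isometry and its complex conjugate.
\end{thmalpha}

For $n=2$ the emergent state sum is that of a unitary multifusion category (Proposition~\ref{prop:two}). Thus, on lattices dual to triangulations, Theorem~\ref{C} also determines what remains of the characterization in \cite{LZ} when multiplicativity, local non-degeneracy, commutativity and the second half of topological connectedness are all dropped (Remark~\ref{rem:LZ}).

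Section~\ref{sec:models} recalls state sums and their Hamiltonians. Section~\ref{sec:axioms} states the axioms and checks them for these models. Section~\ref{sec:char} proves the three theorems, and Section~\ref{sec:emergent} studies the emergent model. Appendix~\ref{app} adapts Pachner's theorem to our lattices.

\section{State-sum Models}\label{sec:models}

The constructions in this section are standard \cite{TV,BW,DW,WiWa,QW}. We include short proofs in our conventions. Throughout, $n\geq2$.

\subsection{Lattices}

A \emph{complex} is a finite semi-simplicial set with a real height on each vertex, strictly increasing along the ordered vertices of every simplex. A simplex therefore has distinct vertices, but two simplices may share several faces. The heights only serve to keep the orderings compatible, and all gluings preserve them.

A complex is called a manifold, a sphere or a ball if its barycentric subdivision is a PL triangulation of one. All manifolds are oriented, and $\ov K$ denotes $K$ with the opposite orientation. A top simplex has a sign $\pm$, according to whether its vertex order agrees with the orientation. We use the basic facts of PL topology \cite{RS} without comment. In particular, two balls glued along a boundary disk form a ball, and the closed complement of a top-dimensional ball in a sphere is a ball.

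A \emph{Pachner move} in a $d$-manifold replaces a subcomplex $\kappa*\partial\nu$ by $\partial\kappa*\nu$. Here $\kappa*\nu$ is a $(d+1)$-simplex with distinct heights, $\kappa$ and $\nu$ are nonempty, and the faces containing $\nu$ are new. The following form of Pachner's theorem is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:pachner}
\begin{enumerate}
\item Two closed manifolds related by an orientation-preserving PL homeomorphism are related by Pachner moves.
\item Two balls with the same boundary are related by Pachner moves.
\end{enumerate}
\end{lemma}

We reserve $\tau,\sigma,\varphi$ for simplices of dimensions $n+1,n,n-1$, and call $\varphi$ a \emph{facet}. The letters $T,\Sigma,S$ denote spheres of dimensions $n,n-1,n-2$. An $(n+1)$-ball is denoted by $C$, an $n$-ball by $D$ or $E$, and an $(n-1)$-ball, called a \emph{disk}, by $B$.

\subsection{The ground state wave function}

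Let $X$ be a finite semi-simplicial set of dimension $n$, and put $X_{-1}=\pi_0(X)$. The elements of $X_m$ are the labels of $m$-faces. A \emph{labelling} $\ell$ of a complex $K$ is a semi-simplicial map from its $n$-skeleton to $X$. If $K$ is connected, its empty face is labelled by the component of $X$ that contains the image.

In an $n$-manifold, the $n$-simplices around any face are connected through facets containing that face. So a labelling is just a choice of labels of the $n$-simplices that agree on facets, and functions on labellings are vectors in $\bigotimes_\sigma\mathbb C^{X_n}$.

Given a function $\omega:\bigsqcup_{m=-1}^nX_m\to\mathbb C^\times$ and a labelling $\ell$, we write $\omega_f=\omega(\ell(f))$. For a set $Y$ of faces we write $\omega(Y)=\prod_{f\in Y}\omega_f$, omitting faces of dimension greater than $n$. A complex, regarded as a set of faces, \emph{includes the empty face}. We write $K^\circ$ for the set of nonempty faces of $K$ that do not lie in $\partial K$.

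Given also functions $F^\pm$ on the labellings of $\partial\Delta^{n+1}$, the state sum of an $(n+1)$-manifold $M$ is the following function of a labelling $\ell_0$ of $\partial M$:
\begin{equation}\label{eq:z}
z(M)(\ell_0)=\sum_{\ell:\ \ell|_{\partial M}=\ell_0}\omega(M^\circ)\prod_{\tau\subset M}F^{\operatorname{sign}\tau}(\ell|_{\partial\tau}).
\end{equation}

\begin{definition}\label{def:datum}
A \emph{unitary state-sum datum} is a triple $(X,\omega,F)$ with $\omega>0$ such that, for $F^+=F$ and $F^-=\ov F$,
\begin{equation}\label{eq:pentagon}
z(C)=z(C')\qquad\text{whenever }\partial\Delta^{n+2}=C\cup\ov{C'}\text{ is a splitting into two balls.}
\end{equation}
\end{definition}

The finitely many equations \eqref{eq:pentagon} are the higher pentagon equations. The Turaev--Viro--Barrett--Westbury and Crane--Yetter state sums of unitary categories have this form, as do the Dijkgraaf--Witten state sums. Put $\Psi(M)=\omega((\partial M)^\circ)^{1/2}z(M)$.

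\begin{lemma}\label{lem:inv}
For a unitary datum, $z(M)$ depends only on the oriented PL type of $M$ relative to $\partial M$.
\end{lemma}
\begin{proof}
For closed $M$ this follows from Lemma~\ref{lem:pachner} and \eqref{eq:pentagon}. In general $\braket{\Psi(M'),\Psi(M)}=z(M\cup\ov{M'})$. If $M$ and $M'$ are homeomorphic relative to the boundary, the four inner products in $\|\Psi(M)-\Psi(M')\|^2$ are equal, so this norm vanishes.
\end{proof}

The \emph{wave function} of the datum on a sphere $T$ is
\begin{equation}\label{eq:Psi}
\Psi_T=\omega(T)^{1/2}z(C),\qquad\partial C=T .
\end{equation}
Its squared norm is the sum, over the components $a\in X_{-1}$, of $\omega(a)$ times the contribution of $a$ to $z(\mathbb S^{n+1})$. This does not depend on $T$, and we always require it to be $1$.

For a ball $D$, choose a ball $C$ bounded by $D\cup\ov D$ and define an operator on $\bigotimes_{\sigma\subset D}\mathbb C^{X_n}$ by
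\begin{equation}\label{eq:PD}
P_D(\ell,\ell')=\omega(D^\circ;\ell)^{1/2}\,\omega(D^\circ;\ell')^{1/2}\,z(C)(\ell,\ell').
\end{equation}
The entry is zero unless $\ell,\ell'$ are labellings that agree on $\partial D$. By Lemma~\ref{lem:inv}, $P_D$ is a self-adjoint projection. Gluing a ball bounded by $D\cup E$ to its mirror image along $E$ gives
\begin{equation}\label{eq:rdm}
\Tr_E\ket{\Psi_{D\cup E}}\bra{\Psi_{D\cup E}}=\omega(\partial D)P_D .
\end{equation}

\begin{definition}[Entangled pairs]\label{def:pairs}
A \emph{system of pairs} assigns to each $x\in X_{n-1}$ a finite-dimensional Hilbert space $L^x$ and an invertible density matrix $r_x$ on it. Regard $\alpha^x=r_x^{1/2}$ as a unit vector in $L^x\otimes\ov{L^x}$. Put
\begin{equation*}
\cK_+=\bigoplus_{e\in X_n}\ \bigotimes_{i=0}^nL_i^{\partial_ie},\qquad\cK_-=\ov{\cK_+},
\end{equation*}
where $L_i^x=L^x$ for even $i$ and $L^x_i=\ov{L^x}$ for odd $i$. The two sides of a facet of $T$ carry conjugate spaces. Hence
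\begin{equation*}
J_T\ket\ell=\ket\ell\otimes\bigotimes_{\varphi\subset T}\alpha^{\ell(\varphi)}
\end{equation*}
defines an isometry from the functions on labellings of $T$ to $\bigotimes_\sigma\cK_{\operatorname{sign}\sigma}$.
\end{definition}

With ancillas, $J_T$ is a product of commuting two-site gates, one for each facet. It is therefore a circuit whose depth is bounded in terms of $n$.

\subsection{Local Hamiltonian}

Let $N$ be a connected closed simplicial $n$-manifold. Let $Q_\varphi$ project onto the configurations whose labels agree across the facet $\varphi$, and let $P_v=P_{\St(v)}$ be the projection \eqref{eq:PD} for the star of a vertex $v$. The Hamiltonian is
\begin{equation*}
H_N=\sum_\varphi(1-Q_\varphi)+\sum_v(1-P_v).
\end{equation*}
By Lemma~\ref{lem:inv}, the matrix $\Psi(N\times[0,1])$ is a projection. Its range $\cZ(N)$ is the state space of the TQFT.

\begin{proposition}\label{prop:ham}
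The terms of $H_N$ commute, and their common kernel is $\cZ(N)$. If $\dim\cZ(\mathbb S^n)=1$, then the compression to $\cZ(N)$ of any operator supported on a ball $D\subset N$ is a scalar.
\end{proposition}
\begin{proof}
The projection $P_v$ enforces agreement inside $\St(v)$ and preserves the labels on its boundary, so it commutes with every $Q_\varphi$. The stars of non-adjacent vertices share no $n$-simplex. For adjacent $u,v$, let $D$ be the ball obtained by gluing $\St(u)$ and $\St(v)$ along $\St(uv)$. Both $P_uP_v$ and $P_vP_u$ are computed by a ball bounded by $D\cup\ov D$, so both equal $P_D$. Stacking the balls for all vertices gives $N\times[0,1]$. This proves the first claim.

For the second, cut $N\times[0,2]$ open along $D\times\{1\}$. The compression of an operator on $D$ is the state sum of this manifold, contracted with some vector along the new boundary sphere $T=D\cup\ov D$. Attaching a collar $T\times[0,1]$ changes nothing, and it projects that vector onto a multiple of the vector of a ball. The ball fills in the cut.
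\end{proof}

\section{Axioms of the State-sum Wave Function}\label{sec:axioms}

\subsection{The axioms}

Fix finite-dimensional Hilbert spaces $\cH_+$ and $\cH_-$. For an $n$-manifold $K$ put $\cH_K=\bigotimes_{\sigma\subset K}\cH_{\operatorname{sign}\sigma}$. A \emph{family} $\psi$ assigns a unit vector $\psi_T\in\cH_T$ to every $n$-sphere $T$. In the language of \cite{Liu,LZ}, the functionals $\bra{\psi_T}$ form an $\mathbb S^n$-functional on the lattices dual to triangulations.

\begin{definition}[Homeomorphism invariance]
A family is \emph{homeomorphism invariant} if every orientation-preserving isomorphism $T\to T'$ of semi-simplicial sets carries $\psi_T$ to $\psi_{T'}$. The isomorphism need not preserve heights.
\end{definition}

\begin{definition}[Fixed point]
A family is a \emph{fixed point} if, for every Pachner move $D\to D'$ in dimension $n$, there is an operator $U:\cH_D\to\cH_{D'}$ with $\|U\|\leq1$ such that
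\begin{equation}\label{eq:FP}
(U\otimes1)\psi_{D\cup E}=\psi_{D'\cup E}\qquad\text{for every ball $E$ with }\partial E=\ov{\partial D}.
\end{equation}
\end{definition}

Since both sides of \eqref{eq:FP} are unit vectors, $U$ is isometric on the support of the reduced density matrix on $D$.

The next condition, taken from \cite{Liu,LZ}, is needed only for Theorem~\ref{C}. Suppose that $\cH_-=\ov{\cH_+}$. For balls $D,D'$ with the same boundary, regard $\psi_{D\cup\ov{D'}}$ as an operator $K_{D,D'}:\cH_{D'}\to\cH_D$.

\begin{definition}[Superposed reflection positivity]
A family is \emph{reflection positive} if the block operator $[K_{D_i,D_j}]_{i,j}$ is positive semidefinite for every finite list of balls $D_i$ with the same boundary.
\end{definition}

\begin{proposition}\label{prop:RP}
Every reflection-positive family is a fixed point.
\end{proposition}
\begin{proof}
Fix the boundary. By positivity there are maps $p_D$ from the spaces $\cH_D$ to one Hilbert space with $K_{D,D'}=p_D^\dagger p_{D'}$. Put $\mathfrak D_D=p_Dp_D^\dagger$. For all $D,D'$,
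\begin{equation*}
\Tr(\mathfrak D_D\mathfrak D_{D'})=\|\psi_{D\cup\ov{D'}}\|^2=1 .
\end{equation*}
Hence $\Tr(\mathfrak D_D-\mathfrak D_{D'})^2=0$, so $\mathfrak D=\mathfrak D_D$ does not depend on $D$. Invert $\mathfrak D$ on its range. Then $U=p_{D'}^\dagger\mathfrak D^{-1}p_D$ is a partial isometry, and $UK_{D,D''}=K_{D',D''}$ for all $D''$.
\end{proof}

\begin{remark}\label{rem:LZ}
The vectors $\tilde\Psi_T$ of \cite{LZ} are not normalized. Taking the trace of their condition TC1 gives $\|\tilde\Psi_{D\cup\ov{D'}}\|^2=\|\tilde\Psi_{D\cup\ov D}\|\,\|\tilde\Psi_{D'\cup\ov{D'}}\|$. If the vectors are nonzero, normalizing them therefore multiplies $[K_{D_i,D_j}]$ on both sides by one positive diagonal matrix, which preserves positivity. So their first two axioms and the trace of TC1 already give a homeomorphism-invariant, reflection-positive family.
\end{remark}

\subsection{Verification of the axioms for state sums}

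\begin{proposition}\label{prop:verify}
For every unitary datum and system of pairs, the family $J_T\Psi_T$ is homeomorphism invariant and reflection positive. In particular, it is a fixed point.
\end{proposition}
\begin{proof}
Compute $\Psi_T$ with the cone $v*T$, where $v$ is higher than every other vertex. Homeomorphism invariance is then clear. The cone over $D\cup\ov{D'}$ consists of $v*D$ and the mirror image of $v*D'$, glued along $v*\partial D$. Hence
\begin{equation*}
K_{D,D'}=\sum_{\ell}w_\ell\,\ket{\xi_D^\ell}\bra{\xi_{D'}^\ell}\otimes\bigotimes_{\varphi\subset\partial D}r_{\ell(\varphi)}^{1/2}.
\end{equation*}
Here $\ell$ runs over the labellings of $v*\partial D$, and $w_\ell>0$ collects the weights of its faces. The vector $\xi_D^\ell$ is the weighted state sum of $v*D$, with pairs attached on the interior facets of $D$. It depends only on $D$ and $\ell$, so every summand is a positive block operator.
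\end{proof}

\section{Characterizing the State-sum Wave Function}\label{sec:char}

In this section $\psi$ is a homeomorphism-invariant fixed point.

\subsection{Consequences of the fixed-point condition}

By Lemma~\ref{lem:pachner}(2), an operator as in \eqref{eq:FP} exists for any two balls $D,D'$ with the same boundary $\Sigma$. Applying this to the complementary ball shows that the reduced density matrix $\rho_D$ of $\psi_{D\cup E}$ does not depend on $E$. Equation~\eqref{eq:FP} determines $U$ on the support of $\rho_D$, and we write $U_{D\to D'}$ for the partial isometry that vanishes off this support. By uniqueness, $U_{D'\to D''}U_{D\to D'}=U_{D\to D''}$.

We use these maps to identify all the supports with one Hilbert space $W(\Sigma)$. Let $q_D:\cH_D\to W(\Sigma)$ be the resulting coisometry. Then $U_{D\to D'}=q_{D'}^\dagger q_D$, and
\begin{equation}\label{eq:Omega}
\psi_{D\cup E}=(q_D^\dagger\otimes q_E^\dagger)\,\Omega_\Sigma
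\end{equation}
for a unit vector $\Omega_\Sigma\in W(\Sigma)\otimes W(\ov\Sigma)$ of full Schmidt rank, independent of $D$ and $E$. Let $\rho_\Sigma$ be its reduced density matrix on $W(\Sigma)$. For a simplex $\sigma$ we regard $W(\partial\sigma)$ as a subspace of $\cH_{\operatorname{sign}\sigma}$.

Suppose that $D$ is obtained by gluing balls $D_1,D_2$ along a disk $B$. The support of $\rho_D$ lies in the tensor product of the supports of $\rho_{D_1}$ and $\rho_{D_2}$. So there is a \emph{gluing map}
\begin{equation}\label{eq:m}
m:W(\partial D_1)\otimes W(\partial D_2)\to W(\partial D),\qquad q_D=m(q_{D_1}\otimes q_{D_2}),\qquad mm^\dagger=1 .
\end{equation}
By uniqueness, retriangulating $D_1$ inside $D$ is implemented by $U_{D_1\to D_1'}\otimes1$. Hence $m$ depends only on the two boundary spheres and on $B$. By \eqref{eq:m}, the result of successive gluings depends only on the final ball and its decomposition, not on their order.

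The next proposition is a version of the structure theorem for fixed points of matrix product states \cite{CPSV}. The derivation of the Frobenius identity in its proof follows an argument of Longo and Roberts \cite{LR,BKLR}.

\begin{proposition}\label{prop:ring}
Let $S$ be an $(n-2)$-sphere. There are a finite set $X(S)$ and numbers $c_x\in\mathbb C^\times$ for $x\in X(S)$, with the following property. To each disk $B$ bounded by $S$ or $\ov S$ one can assign nonzero Hilbert spaces $L_B^x$ and unit vectors $\alpha_B^x=\alpha^x_{\ov B}\in L_B^x\otimes L_{\ov B}^x$ of full Schmidt rank, so that there are unitary identifications
\begin{equation}\label{eq:ring}
W(B\cup B')=\bigoplus_xL_B^x\otimes L_{B'}^x,\qquad\Omega_{B\cup B'}=\sum_xc_x\,\alpha_B^x\otimes\alpha_{B'}^x,
\end{equation}
under which gluing along $B$ is contraction with $\bigoplus_x\bra{\alpha_B^x}$.
\end{proposition}
\begin{proof}
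For disks $B,B'$ bounded by $S$, put $\Hom(B,B')=W(\ov B\cup B')$. Gluing is an associative composition. Choose $N$ such disks, and let $A$ be the orthogonal sum of the $N^2$ morphism spaces between them. It is an algebra, not yet known to be unital, whose multiplication $\mu$ satisfies $\mu\mu^\dagger=N$.

The vectors $\Omega$ define a symmetric nondegenerate bilinear form $\beta(a,b)=\braket{\Omega,a\otimes b}$ on $A$. It satisfies $\beta(ab,c)=\beta(a,bc)$, since both sides evaluate the wave function of a sphere made of three balls. If $Ab=0$, then $\beta(A^2,b)=0$, so $b=0$ because $A^2=A$. Equivalently, the second tensor legs of the vectors $\mu^\dagger(a)$ span $A$.

The map $\Delta=\mu^\dagger/\sqrt N$ is a coassociative isometry. Put $Y=(1\otimes\Delta^\dagger)(\Delta\otimes1)$ and $P=\Delta\Delta^\dagger$. Coassociativity gives $YP=PY=P$, so $(Y-P)^\dagger(Y-P)=Y^\dagger Y-P$. We also have
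\begin{equation*}
(1\otimes Y)(\Delta\otimes1)=(\Delta\otimes1)Y,\qquad(1\otimes P)(\Delta\otimes1)=(1\otimes\Delta)Y .
\end{equation*}
The two right-hand sides give the same norm on every vector. Hence $(1\otimes(Y-P))(\Delta\otimes1)=0$, and the spanning property gives $Y=P$. Together with its adjoint, this is the Frobenius identity
\begin{equation}\label{eq:frob}
\mu^\dagger(ab)=\mu^\dagger(a)(1\otimes b)=(a\otimes1)\mu^\dagger(b).
\end{equation}

Put $\varepsilon=\beta\circ\mu^\dagger/N$. By \eqref{eq:frob}, $\varepsilon(ab)=\beta(a,b)$. Let $u\in A$ satisfy $\beta(u,\cdot)=\varepsilon$. Then $\beta(ua,b)=\beta(a,b)$ and $\beta(b,au)=\beta(b,a)$, so $u$ is a unit.

The adjoint of left multiplication by $a$ is $(\bra a\otimes1)\mu^\dagger$. By \eqref{eq:frob} it commutes with right multiplications, so it is left multiplication by an element $a^*$. Thus $A$ is a $C^*$-algebra. The identities $1_B$ and the involution do not depend on the chosen finite set of disks, so we obtain a $C^*$-category. Its composition maps are surjective. Hence
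\begin{equation*}
\Hom(B,B')=\bigoplus_{x\in X(S)}\Hom(L_B^x,L_{B'}^x)
\end{equation*}
for one finite set $X(S)$ and nonzero Hilbert spaces $L_B^x$.

On $\Hom(B,B')$ the inner product is $\braket{a,b}=\braket{1_B,a^*b}=\sum_x\Tr_x(\gamma_Ba^*b)$ for some $\gamma_B>0$. Put $L^x_{\ov B}=\ov{L^x_B}$. Then $a\mapsto a\gamma_B^{1/2}$ is a unitary onto $\bigoplus_xL_{B'}^x\otimes L_{\ov B}^x$. In these coordinates, composition through $B$ is contraction with the blocks $\alpha_B^x$ of $\gamma_B^{-1/2}$. These are unit vectors because $mm^\dagger=1$. Finally, $\varepsilon$ is a trace with nondegenerate associated form, so $\varepsilon=\sum_x\ov{c_x}\Tr_x$ with $c_x\neq0$. This gives the formula for $\Omega$.
\end{proof}

Let $\cA_B=\bigoplus_x\End(L_B^x)$, and let $r_B\in\cA_B$ be the direct sum of the reduced density matrices of the $\alpha_B^x$. The algebra $\cA_B$ acts faithfully on $W(\Sigma)$ for every sphere $\Sigma\supset B$. Its elements act by gluing vectors of $W(B\cup\ov B)$ along $B$. Consequently, \emph{the algebras of two disks in $\Sigma$ with disjoint interiors commute}. Proposition~\ref{prop:ring} also shows that gluing is nondegenerate: if $m(a,b)=0$ for all $b$, then $a=0$.

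\begin{lemma}\label{lem:mult}
Let $Y$ and $Y'$ be operators on $W(B\cup B')$ and $W(\ov B\cup B'')$. Suppose that gluing along $B$ satisfies $m(Ya,b)=m(a,Y'b)$ for all $a,b$. Then $Y\in\cA_B$ and $Y'\in\cA_{\ov B}$, and each determines the other through $\bra{\alpha_B^x}Y=\bra{\alpha_B^x}Y'$.
\end{lemma}
\begin{proof}
For $u\in\cA_{B'}$ we have $m(Yua,b)=u\,m(a,Y'b)=m(uYa,b)$. So $Y$ lies in the commutant of $\cA_{B'}$, which is $\cA_B$. The same argument applies to $Y'$. The last claim holds because $\alpha^x_B$ has full Schmidt rank.
\end{proof}

We now specialize to facets. An increasing homeomorphism of $\mathbb R$ changes heights but not the underlying semi-simplicial sets. By homeomorphism invariance, the algebra $\cA_\varphi$ of a facet and its actions on the spaces $W(\partial\sigma)$ therefore do not depend on heights.

Put $X_{n-1}=X(\partial\Delta^{n-1})$. Write $L^x,\alpha^x,r_x$ for the data of a positive facet, and use the Schmidt bases of $\alpha^x$ to identify the space of a negative facet with $\ov{L^x}$. The $n+1$ facet algebras of a simplex $\sigma$ of sign $\pm$ commute, so
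\begin{equation}\label{eq:site}
W(\partial\sigma)=\bigoplus_{y=(y_0,\dots,y_n)}V^\pm(y)\otimes\bigotimes_{i=0}^nL^{y_i}_{\partial_i\sigma},\qquad y_i\in X_{n-1}.
\end{equation}

\begin{lemma}\label{lem:strip}
In $\psi_T$, the two sides of every facet carry the same label $x$, and their two factors $L^x\otimes\ov{L^x}$ are in the state $\alpha^x$.
\end{lemma}
\begin{proof}
Let $\sigma,\sigma'$ be the simplices on the two sides of $\varphi$. Insert between them a ball bounded by $\varphi\cup\ov\varphi$. In the new sphere, this ball may be merged with $\sigma$ or with $\sigma'$. Hence gluing $u\in W(\varphi\cup\ov\varphi)$ to either side has the same effect on the functional $\bra{\psi_T}$.

Fix all other tensor factors, and let $Z$ be the remaining bilinear form on the two spaces at $\varphi$. For $u=k\otimes k'\in L^x\otimes\ov{L^x}$ we obtain
\begin{equation*}
\braket{\alpha^x,a\otimes k'}\,Z(k,a')=\braket{\alpha^x,k\otimes a'}\,Z(a,k')\qquad\text{for all }a,a'.
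\end{equation*}
Thus $Z$ vanishes between different labels, and is a multiple of $\bra{\alpha^x}$ on the block $x$.
\end{proof}

Applied to $T=\sigma\cup\ov\sigma$, the lemma shows that $\dim V^+(y)=\dim V^-(y)$. We can now define all the labels. Let $X_n$ be the disjoint union of orthonormal bases of the spaces $V^+(y)$, with $\partial_ie=y_i$ for $e\in V^+(y)$. Let $X$ be the semi-simplicial set obtained from one $n$-simplex for each $e\in X_n$ by identifying all facets that have the same label.

\subsection{A rigidity theorem}

Define an antilinear bijection $W(\Sigma)\to W(\ov\Sigma)$ by $a^\sharp=(\bra a\otimes1)\Omega_\Sigma$. The weights will measure its failure to commute with gluing. For a disk $B$ put
\begin{equation*}
\zeta_B=\bigoplus_x\ov{c_x}\,r_B^x\in\cA_B .
\end{equation*}
Then, for gluing along $B$ and for $\Sigma=B\cup B'$,
\begin{equation}\label{eq:zeta}
m(a^\sharp,b^\sharp)=m(\zeta_Ba,b)^\sharp,\qquad\rho_\Sigma=\zeta_B\,\zeta_{B'}^\dagger .
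\end{equation}
The second identity is read off from \eqref{eq:ring}. For the first, let $a$ and $b$ carry matching Schmidt vectors of $\alpha_B^x$, with coefficient $s$. Apart from the contributions of the two outer disks, which agree, both sides produce the factor $c_x^2s^3$.

We identify a face of a simplex $\sigma$ with its set of vertices. For a nonempty proper subset $I\subset\sigma$, the union $B_I$ of the facets $\partial_i\sigma$, $i\in I$, is a disk. Its interior faces are the faces $f\neq\sigma$ that contain $\sigma\setminus I$. Let $\zeta(\sigma,I)$ be the action of $\zeta_{B_I}$ on $W(\partial\sigma)$, and put $\zeta(\sigma,\varnothing)=1$.

\begin{lemma}\label{lem:key}
Let $\varphi=\partial_i\sigma$, and let $I$ be a proper subset of $\varphi$. Then
\begin{equation*}
h_i(I):=\zeta(\sigma,I\cup i)\,\zeta(\sigma,I)^{-1}=\bigoplus_xG(x,I)\,r_x\in\cA_\varphi .
\end{equation*}
The scalar $G(x,I)\neq0$ depends only on the label $x$ of $\varphi$ and the position of $I$ in $\varphi$. It does not depend on $i$ or on the sign of $\sigma$.
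\end{lemma}
\begin{proof}
For $I=\varnothing$ we have $G(x,\varnothing)=\ov{c_x}$. Let $I\neq\varnothing$. Glue to $\sigma$ along $\varphi$ any simplex $\sigma'$, with extra vertex $i'$. The facets $\partial_j\sigma$ and $\partial_j\sigma'$, $j\in I$, form a disk in $\partial(\sigma\cup\sigma')$, namely the suspension of $\bigcup_{j\in I}\partial_j\varphi$. Glue a ball $D$ along this disk.

The ball $D\cup\sigma\cup\sigma'$ can be built from $D$ by attaching $\sigma$ along $B_I$ and then $\sigma'$ along $B_{I\cup i'}$. It can also be built in the opposite order. Write $m_3$ for the triple gluing map. Computing $m_3(a^\sharp,a'^\sharp,b^\sharp)$ by \eqref{eq:zeta} in the two orders gives
\begin{equation*}
m_3\big(\zeta(\sigma,I)a,\ \zeta(\sigma',I\cup i')a',\ b\big)=m_3\big(\zeta(\sigma,I\cup i)a,\ \zeta(\sigma',I)a',\ b\big).
\end{equation*}
But $m_3$ can also be computed by gluing $\sigma$ and $\sigma'$ first. Since $b$ is arbitrary, nondegeneracy gives $m(h_i(I)a,a')=m(a,h'_{i'}(I)a')$, where $h'$ is the ratio for $\sigma'$. By Lemma~\ref{lem:mult}, $h_i(I)\in\cA_\varphi$ and $h'_{i'}(I)\in\cA_{\ov\varphi}$ determine each other. As $\sigma$ and $\sigma'$ were chosen independently, these elements depend on neither.

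Now let $I\cup j$ be a proper subset of $\varphi$, with $j\notin I$. Pass from $\zeta(\sigma,I)$ to $\zeta(\sigma,I\cup\{i,j\})$ in the two possible ways. Since different facet algebras commute,
\begin{equation*}
h_i(I\cup j)\,h_i(I)^{-1}=h_j(I\cup i)\,h_j(I)^{-1}.
\end{equation*}
The right side commutes with $\cA_\varphi$, so the left side is central in $\cA_\varphi$. By induction on $I$, $h_i(I)$ is $r_\varphi$ times a central element. The central element is the same on the two sides of $\varphi$, because $\bra{\alpha^x}r_\varphi=\bra{\alpha^x}r_{\ov\varphi}$.
\end{proof}

\begin{theorem}\label{thm:rigid}
There is a function $\omega:\bigsqcup_{m=-1}^nX_m\to\mathbb C^\times$, which on $X_n$ is positive and depends only on the facet labels, with the following properties. On each summand of \eqref{eq:site}, for every nonempty proper subset $I$ of $\sigma$,
\begin{equation}\label{eq:rigid}
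\zeta(\sigma,I)=\ov{\omega(B_I^\circ)}\ \prod_{i\in I}r_{\partial_i\sigma},\qquad
\rho_{\partial\sigma}=\omega(\partial\sigma)\prod_{i=0}^nr_{\partial_i\sigma},\qquad\omega(\partial\sigma)=\omega_\sigma^{-2}.
\end{equation}
Moreover, for every face $f$ of a labelled $n$-simplex, including $\varnothing$ and the simplex itself,
\begin{equation}\label{eq:DS}
\ov{\omega_f}=\Big(\prod_{f'\subseteq f}\omega_{f'}\Big)^{(-1)^{n+1-\dim f}}.
\end{equation}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:key}, on the summand $y$ we have $\zeta(\sigma,I)=\lambda(I)\prod_{i\in I}r_{\partial_i\sigma}$ for nonzero scalars $\lambda(I)$, with $\lambda(\varnothing)=1$. For a nonempty proper face $f$ define
\begin{equation*}
\ov{\omega_f}=\prod_{I\subseteq\sigma\setminus f}\lambda(I)^{(-1)^{|\sigma\setminus f|-|I|}} .
\end{equation*}
Choose any $i\notin f$ and pair $I$ with $I\cup i$. The product becomes an alternating product of the numbers $G(y_i,I)$ over $I\subseteq\partial_i\sigma\setminus f$. So it is determined by the label of any one facet containing $f$, and the position of $f$ in that facet. By the construction of $X$, it depends only on the label of $f$, for simplices of either sign. M\"obius inversion gives the first formula in \eqref{eq:rigid}.

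For nonempty $I$ put $\Lambda(I)=\prod_{I\subseteq f\neq\sigma}\omega_f$. By \eqref{eq:zeta}, $\rho_{\partial\sigma}=\theta^2\prod_ir_{\partial_i\sigma}$, where $\theta=\theta(y)>0$ satisfies
\begin{equation}\label{eq:theta}
\theta^2=\ov{\Lambda(\sigma\setminus I)}\,\Lambda(I)
\end{equation}
for all nonempty proper $I$. Put $\omega_\sigma=\theta^{-1}$. Define $\omega_\varnothing$, for now as a function of $y$, by requiring $\Lambda(\varnothing):=\omega(\partial\sigma)=\theta^2$. Since $\Lambda(\sigma)=1$, Equation~\eqref{eq:theta} now holds for all $I\subseteq\sigma$.

Fix a face $f\neq\sigma$. Raise \eqref{eq:theta} to the power $(-1)^{|\sigma\setminus f|-|I|}$ and multiply over $I\subseteq\sigma\setminus f$. The left side gives $1$. The first factor on the right gives $\ov{\omega_f}$. In the second, $\omega_{f'}$ has exponent $(-1)^{|\sigma\setminus f|}$ if $f'\subseteq f$, and $0$ otherwise. This is \eqref{eq:DS}. For $f=\sigma$, \eqref{eq:DS} holds by the definition of $\omega_\sigma$.

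Finally, \eqref{eq:DS} for a vertex expresses $\omega_\varnothing$ through the label of any one vertex of $\sigma$. So $\omega_\varnothing$ depends only on the component of $X$.
\end{proof}

By Lemma~\ref{lem:strip} and \eqref{eq:rigid}, the vector $\psi_{\sigma\cup\ov\sigma}$ is maximally entangled between $V^+(y)$ and $V^-(y)$. Hence $V^-(y)$ has an orthonormal basis $\{e'\}$ in which this component is $\omega_\sigma^{-1}\sum_ee\otimes e'$. With these bases, the spaces \eqref{eq:site} are the spaces $\cK_\pm$ of Definition~\ref{def:pairs}. We denote their inclusions by $\iota_\pm:\cK_\pm\to\cH_\pm$ and usually suppress them. Lemma~\ref{lem:strip} then says that
\begin{equation}\label{eq:amp}
\psi_T=J_TA_T
\end{equation}
for a function $A_T$ on the labellings of $T$.

\subsection{A state sum with complex weights}

For a labelling $\ell$ of a ball $D$ and a vector $k$ in the spaces of its boundary facets, let $\ket{\ell,k}_D\in\cH_D$ be the vector with labels $\ell$, the pair $\alpha$ on each interior facet, and $k$ on the boundary. By Lemma~\ref{lem:strip}, the span of these vectors contains the support of $\rho_D$.

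\begin{lemma}\label{lem:transfer}
Let $T=D\cup E$ be the boundary of an $(n+1)$-simplex, split into two balls. Then
\begin{equation}\label{eq:transfer}
U_{\ov D\to E}\ket{\ell,k}_{\ov D}=\omega(D^\circ;\ell)\sum_{\ell'}A_T(\ell,\ell')\ket{\ell',k}_E ,
\end{equation}
where $\ell'$ runs over the labellings of $E$ that agree with $\ell$ on the boundary.
\end{lemma}
\begin{proof}
Build $D$ one simplex at a time, attaching each new simplex $\sigma$ along a disk $B_{I_\sigma}$, with $I_\sigma=\varnothing$ for the first. Every face in $D^\circ$ of dimension less than $n$ is interior to exactly one of these disks. Put $Z=\bigotimes_\sigma\zeta(\sigma,I_\sigma)$, and let $\sharp$ act on $\bigotimes_\sigma W(\partial\sigma)$ factor by factor. Repeated use of \eqref{eq:zeta} gives $q_{\ov D}(\xi^\sharp)=(q_DZ\xi)^\sharp$. Applying $q_E^\dagger$ and using \eqref{eq:Omega}, we get
\begin{equation*}
U_{\ov D\to E}\,\xi^\sharp=(\bra{Z\xi}\otimes1)\psi_T .
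\end{equation*}

Let $\xi$ be $\ket{\ell,k}_D$ with each interior pair $r_x^{1/2}$ replaced by $r_x^{-1/2}$. Let $k^\sharp$ be the contraction of $\bra k$ with the pairs on the boundary facets, and put $\vartheta=\prod_{\sigma\subset D}\omega_\sigma^{-1}$. Then
\begin{equation*}
\xi^\sharp=\vartheta\ket{\ell,k^\sharp}_{\ov D},\qquad Z\xi=\vartheta\,\ov{\omega(D^\circ)}\ket{\ell,k}_D,
\end{equation*}
the second by \eqref{eq:rigid}. By \eqref{eq:amp}, $(\bra{\ell,k}\otimes1)\psi_T=\sum_{\ell'}A_T(\ell,\ell')\ket{\ell',k^\sharp}_E$. The lemma follows, since $k^\sharp$ ranges over all boundary vectors.
\end{proof}

Let $F^+$ and $F^-$ be the amplitudes $A_T$ of the boundaries of a positive and a negative $(n+1)$-simplex. Write $z_\omega$ for the state sum \eqref{eq:z} with these tensors and the complex weights $\omega$. Call an $(n+1)$-ball \emph{shellable} if it is built from one simplex by attaching simplices one at a time, each along a nonempty proper set of its $n$-faces. Attaching a simplex performs a Pachner move on the boundary. So every $n$-sphere bounds a shellable ball, by Lemma~\ref{lem:pachner}(1). The balls in \eqref{eq:pentagon} are shellable.

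\begin{proposition}\label{prop:complex}
For every shellable ball $C$ we have $A_{\partial C}=z_\omega(C)$. Moreover, $|\omega(T)|=1$ for every labelled $n$-sphere $T$, and
\begin{equation}\label{eq:mirror}
\ov{F^+}=\omega(\partial\Delta^{n+1})\,F^- .
\end{equation}
\end{proposition}
\begin{proof}
The first claim holds for one simplex by definition. By \eqref{eq:transfer} and \eqref{eq:FP}, attaching a simplex changes $A_{\partial C}$ exactly as it changes $z_\omega(C)$.

For every face $f'$ of $T$, including the empty one, $\sum_{f\supseteq f'}(-1)^{\dim f}=(-1)^n$. Multiplying \eqref{eq:DS} over the faces of $T$ therefore gives $\ov{\omega(T)}=\omega(T)^{-1}$.

Finally, split $T=\partial\Delta^{n+1}$ into one simplex $\sigma$ and the rest $E$. The operators $U_{\ov\sigma\to E}$ and $U_{E\to\ov\sigma}$ are adjoint, so \eqref{eq:transfer} gives $\omega_\sigma\ov{F^+}=\omega(E^\circ)F^-$. By \eqref{eq:rigid}, $\omega(T)=\omega(E^\circ)\,\omega(\partial\sigma)\,\omega_\sigma=\omega(E^\circ)\,\omega_\sigma^{-1}$.
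\end{proof}

The weights need not be positive. For example, the $\mathbb Z_2$ string-net with loop value $-1$ is a fixed point with a negative edge weight. We now remove the phases.

\subsection{Emergence of reflection positivity}

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. For a connected complex $K$, let $\Gamma(K)$ be the compact group of $\mathbb T$-valued functions $g$ on the faces of dimensions $-1,\dots,n$ such that
\begin{equation}\label{eq:R}
R(f):=\sum_{f'\subseteq f}g_{f'}-(-1)^{n-\dim f}g_f=0\qquad\text{for all these faces }f .
\end{equation}
By \eqref{eq:DS}, every labelling of $K$ gives an element $g_f=\arg\omega_f$ of $\Gamma(K)$. We write $g(Y)$ for the sum over a set of faces, with the same conventions as for $\omega(Y)$.

For an $(n+1)$-simplex $\tau$, with vertices in positions $0,\dots,n+1$, let $t(\tau)$ be the sum of $g_f$ over the proper faces $f$ that contain all vertices in odd positions. For an $(n+1)$-manifold $M$ define a character of $\Gamma(M)$ by
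\begin{equation}\label{eq:Theta}
\Theta(M)=g(M^\circ)-\sum_{\tau\text{ positive}}t(\tau)-\sum_{\tau\text{ negative}}\big(g(\partial\tau)-t(\tau)\big).
\end{equation}

\begin{lemma}\label{lem:phase}
Let $C,C'$ be balls with the same boundary $T$. Then $\Theta(C)=\Theta(C')$ on $\Gamma(C\cup\ov{C'})$. Consequently, there are integers $k_f$ such that $\Theta(C)=\sum_{f\subset T}k_fg_f$ on $\Gamma(C)$.
\end{lemma}
\begin{proof}
\emph{Step 1: reduction to spheres.} For any face $f'$ of $C$, the open faces in $C^\circ$ that contain $f'$ form an open $(n+1)$-ball. So the sum of $(-1)^{n+1-\dim f}$ over these faces $f$ is $1$. Multiply by $g_{f'}$, sum over $f'$, and use \eqref{eq:R}. This gives $\sum_\tau g(\partial\tau)-g(C^\circ)=g(C)$. Hence $\Theta(C)+\Theta(\ov C)=-g(T)$. Applying this to $C'$, we find for the sphere $M=C\cup\ov{C'}$ that
\begin{equation}\label{eq:diff}
\Theta(M)+g_\varnothing=\Theta(C)-\Theta(C').
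\end{equation}
We must show that the left side vanishes for every sphere $M$.

\emph{Step 2: the boundary of a simplex.} Let $M=\partial\Delta^{n+2}$. Let $C$ consist of the simplices $\tau_j=\partial_j\Delta^{n+2}$ with $j$ even, and $C'$ of those with $j$ odd. All simplices of $C$ and $C'$ are positive. Let $f$ be a face of dimension at most $n$, and let $c\subseteq\{0,\dots,n+2\}$ be its complement. Then $g_f$ occurs in $t(\tau_j)$ exactly when $j\in c$, the elements of $c$ below $j$ are even, and those above $j$ are odd. There are four cases.
\begin{itemize}
\item If $c$ consists of even numbers, then $f\in C^\circ$ and the only such $j$ is $\max c$. The two terms cancel in $\Theta(C)$.
\item If $c$ consists of odd numbers, then $f\in C'^\circ$ and the only such $j$ is $\min c$. The two terms cancel in $\Theta(C')$.
\item If $c$ consists of some even numbers followed by some odd ones, then $j$ is the last even or the first odd element. So $g_f$ has coefficient $-1$ in both $\Theta(C)$ and $\Theta(C')$.
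\item Otherwise $g_f$ occurs in neither.
\end{itemize}
Thus \eqref{eq:diff} vanishes for $\partial\Delta^{n+2}$, with either orientation. Since its left side does not refer to the splitting, $\Theta(C)=\Theta(C')$ for every splitting of $\partial\Delta^{n+2}$. Hence a Pachner move preserves $\Theta$, provided that $g$ extends over the simplex of the move.

\emph{Step 3: extension over a move.} Let $g\in\Gamma(\kappa*\partial\nu)$, where $\dim(\kappa*\nu)=n+2$. Choose a vertex $a$ of $\kappa$. The missing faces come in pairs $f$ and $\hat f=f\cup a$, with $f\supseteq\nu$ and $a\notin f$. Treat the pairs with $\dim f\leq n$ in order of increasing dimension. Put $g_{\hat f}=0$, and choose $g_f$ so that $R(\hat f)=0$. This is possible because $g_f$ has coefficient $1$ in $R(\hat f)$. (If $\dim\hat f=n+1$, we define $R(\hat f)$ by the same formula and discard $g_{\hat f}$ afterwards.) For any function $g$ we have the identity
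\begin{equation*}
\sum_{f'\subseteq\hat f}(-1)^{n-\dim f'}R(f')=-R(\hat f).
\end{equation*}
All terms other than $R(f)$ are already known to vanish, so $R(f)=0$ too. Thus $g$ extends. By Lemma~\ref{lem:pachner}(1), any sphere can be changed into $\partial\Delta^{n+2}$ by moves, so \eqref{eq:diff} always vanishes.

\emph{Step 4: locality.} If $g\in\Gamma(C)$ vanishes on $T$, extend it by zero to $C\cup\ov C$. The first claim gives $\Theta(C)=0$. So $\Theta(C)$ descends to a character of the image of $\Gamma(C)$ in the torus of all functions on the faces of $T$. A character of a closed subgroup extends to the torus, and the characters of the torus are the sums $\sum_fk_fg_f$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $n\geq2$, and let $\psi$ be a homeomorphism-invariant fixed point. There are a unitary state-sum datum, a system of pairs, and isometries $\iota_\pm:\cK_\pm\to\cH_\pm$ such that, for every $n$-sphere $T$,
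\begin{equation}\label{eq:main}
\psi_T=\Big(\bigotimes_{\sigma\subset T}\iota_{\operatorname{sign}\sigma}\,u_{T,\sigma}\Big)J_T\Psi_T .
\end{equation}
Each $u_{T,\sigma}$ is multiplication by a phase that depends only on the labels of the proper faces of $\sigma$.
\end{theorem}
\begin{proof}
Put $g=\arg\omega$ and $F=e^{it(\Delta^{n+1})}F^+$. We show that $(X,|\omega|,F)$ is the required datum. Let $z$ denote its state sum, with $\ov F$ on negative simplices. By Proposition~\ref{prop:complex}, $F^-=e^{-i(g(\partial\tau)-t(\tau))}\ov F$. So each term of $z_\omega(C)$ is $e^{i\Theta(C)}$ times the corresponding term of $z(C)$.

By Lemma~\ref{lem:phase}, this phase depends only on the labelling of $T=\partial C$, and not on the ball or its interior labels. Call it $e^{i\Theta_T}$. For every shellable ball bounded by $T$, Proposition~\ref{prop:complex} gives
\begin{equation*}
A_T=e^{i\Theta_T}z(C).
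\end{equation*}
(If a boundary labelling does not extend to $C$, both $A_T$ and $z(C)$ vanish on it.) The left side does not depend on $C$, which proves \eqref{eq:pentagon}. Since $|\omega(T)|=1$, we have $z(C)=\Psi_T$, and this is a unit vector because $A_T$ is.

Finally, $\Theta_T=\sum_fk_fg_f$ by Lemma~\ref{lem:phase}, and $g$ vanishes on $n$-simplices. Assign each remaining face to one $n$-simplex that contains it, and collect the factors $e^{ik_fg_f}$ into the $u_{T,\sigma}$. Now \eqref{eq:main} follows from \eqref{eq:amp}.
\end{proof}

\begin{corollary}\label{cor:B}
Theorem~\ref{B} holds, with the labels, the positive weights and the pairs of Theorem~\ref{thm:main}.
\end{corollary}
\begin{proof}
For $\Psi_T$ this is \eqref{eq:rdm}. A pair on a facet of $\partial D$ contributes $r_x$ or its complex conjugate. The other pairs and the one-site maps in \eqref{eq:main} change $\rho_D$ only by an isometry.
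\end{proof}

\begin{corollary}\label{cor:C}
Let $\cH_-=\ov{\cH_+}$. A homeomorphism-invariant family is reflection positive if and only if it has the form \eqref{eq:main} with $\iota_-=\ov{\iota_+}$ and all $u_{T,\sigma}=1$.
\end{corollary}
\begin{proof}
One direction follows from Proposition~\ref{prop:verify}. Conversely, let $\psi$ be reflection positive. It is a fixed point by Proposition~\ref{prop:RP}. Since $K_{D,D}\geq0$, the antiunitary part $\mathsf j$ of $\sharp$ is induced by complex conjugation $\cH_D\to\cH_{\ov D}$. It therefore commutes with gluing.

On the other hand, \eqref{eq:ring} gives $m(\mathsf ja,\mathsf jb)=(c_x/|c_x|)\,\mathsf j\,m(a,b)$ on the block $x$. Hence every $c_x$ is positive. So all $\zeta(\sigma,I)$ are positive, $\omega>0$, and $g=0$. The bases we chose on negative simplices are the images under $\mathsf j$ of those on positive simplices, so $\iota_-=\ov{\iota_+}$.
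\end{proof}

\section{The Emergent Model}\label{sec:emergent}

In this section $(X,\omega,F)$ denotes the unitary datum of Theorem~\ref{thm:main}; thus $\omega$ is now positive.

\subsection{Uniqueness of the ground state}

The datum is the direct sum of its restrictions to the components $a\in X_{-1}$. Accordingly $\Psi_T=\sum_a\Psi_T^a$, and the summands can be told apart on a single site. The next result shows that each component satisfies the hypothesis of Proposition~\ref{prop:ham}.

\begin{proposition}\label{prop:unique}
The space $\cZ(T)$ is spanned by the nonzero vectors $\Psi_T^a$. In particular, if $X$ is connected and $T$ is simplicial, then $\Psi_T$ is the unique ground state of $H_T$.
\end{proposition}
\begin{proof}
Each $\Psi_T^a$ is nonzero because $\rho_{\partial\sigma}$ is invertible. Let $o\in\cZ(T)$. For a ball $C$, remove an interior ball bounded by $T$, and contract the state sum $\Psi$ of the remainder with $o$. Call the result $\Psi(C;o)$. By Lemma~\ref{lem:inv} it depends only on $\partial C$, and it equals $o$ when $\partial C=T$.

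Let $O_\sigma$ be the operator \eqref{eq:PD} for $D=\sigma$, with $o$ inserted in this way. It depends only on the sign of $\sigma$, and it preserves the labels of $\partial\sigma$. Gluing a ball along $\sigma$ does not change the PL type of a ball. Hence $\Psi(C;o)=O_\sigma\Psi(C)$ for every ball $C$ and every $\sigma\subset\partial C$.

Let $O_\sigma$ act on the factors $V^\pm(y)$ in \eqref{eq:site}. It commutes with the pairs and the phases in \eqref{eq:main}, so $O_\sigma\psi_{T'}=O_{\sigma'}\psi_{T'}$ for any two simplices of any sphere $T'$. If $\sigma\cup\sigma'$ is a ball glued along a facet $\varphi$, this says that $m(O_\sigma^\dagger b,b')=m(b,O_{\sigma'}^\dagger b')$. By Lemma~\ref{lem:mult}, $O_\sigma\in\cA_\varphi$. It also commutes with $\cA_\varphi$, so it is a function of the label of $\varphi$.

This function is the same for $\sigma$ and $\sigma'$, hence for every facet of every simplex. It therefore takes one value on all facets of an element of $X_n$, so it is constant on components. Thus $o=O_\sigma\Psi(C)$ is a combination of the $\Psi_T^a$.
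\end{proof}

\subsection{The two-dimensional case}

\begin{proposition}\label{prop:two}
Let $n=2$. There is a unitary multifusion category $\cC$, with simple objects $X_1$ and unit $\bigoplus_{a\in X_0}\mathbf 1_a$, such that $\Psi$ is its Turaev--Viro--Barrett--Westbury state sum, with positive weights on the vertex labels. If $X_0$ is a point, then $\cC$ is a fusion category and $\Psi_T$ is its Levin--Wen ground state on the dual graph.
\end{proposition}
\begin{proof}
\emph{Step 1: the associator.} Absorb the square roots of the triangle weights into $F$. For opposite edges $e,e'$ of the tetrahedron $0123$, fix the other four edge labels. Let $F_{e,e'}=(\omega_e\omega_{e'})^{1/2}F$, regarded as a matrix between the labellings of the two squares $D,E$ with diagonals $e,e'$.

Comparing \eqref{eq:transfer} with its adjoint and using $|F^+|=|F^-|$, we get $\omega(D^\circ)=\omega(E^\circ)$ wherever $F\neq0$. So $F_{e,e'}$ is the matrix of the $2$--$2$ move, up to a diagonal unitary. For the diagonals $02,13$ it is exactly the move between negative triangles. By Proposition~\ref{prop:ring}, the support of $\rho_D$ for a square is the whole span of the $\ket{\ell,k}_D$. Hence all three matrices $F_{e,e'}$ are unitary.

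Write $V(x,y;z)$ for the space $V^-$ with labels $x,y,z$ on the edges $01,12,02$. Let $\cC$ be the semisimple $C^*$-category with simple objects $X_1$ and product $x\otimes y=\bigoplus_zV(x,y;z)\otimes z$. The move $\{012,023\}\to\{013,123\}$ is a unitary associator. It satisfies the pentagon equation because the maps $U_{D\to D'}$ compose. It remains to find a unit and duals.

\emph{Step 2: module functors.} Let $\cE$ be the category of linear functors $\Phi:\cC\to\cC$ with natural isomorphisms $\Phi(y\otimes z)\cong\Phi(y)\otimes z$ compatible with the associator. It is an abelian monoidal category with a unit. The functor $x\mapsto\lambda_x=x\otimes-$ from $\cC$ to $\cE$ is faithful and preserves products.

The left and right adjoints of $\lambda_x$ lie in $\cE$. Indeed, their structure maps are the mates of the associator. Up to invertible diagonal factors these are $F_{12,03}$ and its adjoint, so they are invertible.

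\emph{Step 3: $\lambda$ is full.} A morphism $\lambda_x\to\lambda_{x'}$ is a family of maps $V(x,y;z)\to V(x',y;z)$. Tensor it with a nonzero map between the spaces of $x$ and $x'$ on the edge $01$. This gives an operator $Y$ on $W(\partial\sigma)$ that commutes with the algebras of the other two edges. Compatibility with the associator says that $Y$ on the triangle $012$ and $Y$ on the triangle $013$ induce the same operator on the space of the square $0123$.

Glue to the square the mirror image of $123$ along the edges $12$ and $23$. In the triangulation $\{013,123\}$, the two copies of $123$ together act on $013$ through $\cA_{13}$, which commutes with $Y$. In the triangulation $\{012,023\}$, we have glued to $012$ a ball along $B=12\cup02$. Thus $Ym(b,u)=m(Yb,u)$ for every vector $u$ of that ball, where $m$ is gluing along $B$.

An element $v\in\cA_B$ acting on $b$ can be moved onto $u$. It follows that $m(Yvb,u)=m(vYb,u)$ for all $u$, so $Y$ commutes with $\cA_B$. Hence $Y\in\cA_{01}$. The morphism is therefore zero if $x\neq x'$, and a scalar if $x=x'$.

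\emph{Step 4: $\lambda$ is an equivalence.} For $\Phi\in\cE$ we have $\Phi\lambda_y\cong\lambda_{\Phi(y)}$. The units of the adjunctions embed the identity functor in $\bigoplus_x\lambda_x^*\lambda_x$, where $\lambda_x^*$ is the right adjoint, and this sum is of the form $\lambda_y$. So every $\Phi$ embeds in some $\lambda_y$, and so does the cokernel of that embedding. Thus $\Phi$ is the kernel of a morphism $\lambda_y\to\lambda_{y'}$. Since $\lambda$ is full and exact, $\Phi$ lies in its essential image. Hence $\cC\simeq\cE$ has a unit and duals. By the construction of $X$, the simple summands of the unit correspond to $X_0$.

\emph{Step 5: the weights.} Let $d$ be the quantum dimension for the balanced unitary duals. Let $\{6j\}$ be the normalized $6j$-symbol, so that $(d_ed_{e'})^{1/2}\{6j\}$ is unitary for each pair of opposite edges and equals $F_{02,13}$ for the pair $02,13$. Put $p=\omega/d$ on $X_1$. Then $F=(p_{02}p_{13})^{-1/2}\{6j\}$.

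Two unitary matrices that differ by positive diagonal factors are equal, by uniqueness of the polar decomposition. Applied to $F_{01,23}$, this gives $p_{01}p_{23}=p_{02}p_{13}$ wherever $F\neq0$. Label $01$ and $23$ by $\mathbf 1_a$ and $\mathbf 1_b$, and the other edges by $x\cong\mathbf 1_a\otimes x\otimes\mathbf 1_b$. We get $p(x)^2=p(\mathbf 1_a)p(\mathbf 1_b)$.

Distribute all factors of $p$ to the vertices and count them with the Euler characteristic of each link. The state sum becomes the one with tetrahedron weights $\{6j\}$, edge weights $d$, and vertex weights $\omega(a)p(\mathbf 1_a)$, as in \cite{TV,BW,CW}. If $X_0$ is a point, the $1$--$4$ move forces the vertex weight to be $(\sum_xd_x^2)^{-1}$. The state space of this state sum is the Levin--Wen ground space \cite{Kir}.
\end{proof}

\section{Discussion}

The proof separates the roles of the ingredients of a state sum. The labels and the pairs come from a one-dimensional fixed point, obtained by arranging balls around a common $(n-2)$-sphere. The weights are the M\"obius transform of the defect $\zeta$, which compares gluing with reflection. Their moduli give the entanglement spectrum, and their phases can be moved to the boundary. For $n=2$ the last step corresponds to replacing a spherical structure by the canonical positive one.

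We close with the limits of these results. They concern exact fixed points of bosonic systems with finite-dimensional sites, and they do not say which gapped phases contain one. For $n\geq3$ the emergent data are given in skeletal form, as labels, weights and a solution of the higher pentagon equations. This is the form in which the state sums of higher categories are written \cite{DR,Wal,Liu}, but we have not built from our data a weak higher category in any particular model. Finally, we require the isometry of a move to be independent of the surrounding lattice. We do not know whether it is enough, in every dimension, to require this of the reduced density matrices alone.

\appendix
\section{Pachner moves for complexes with heights}\label{app}

We use Pachner's theorem for simplicial complexes in the following form \cite{Pac,Cas,Lic}. Two closed oriented combinatorial manifolds related by an orientation-preserving PL homeomorphism are related by Pachner moves, and so are two combinatorial balls with the same boundary.

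\begin{proof}[Proof of Lemma~\ref{lem:pachner}]
We prove both parts by induction on the dimension $d$, with the addition that the heights of auxiliary vertices can be chosen outside any given finite set. For $d=0$ a move changes the height of a point, and the claims are clear.

\emph{Step 1: joins.} Let $\mu*\kappa*\nu$ be a simplex with distinct heights. Then $\partial\mu*\kappa*\partial\nu$ is changed into $\partial\mu*\partial\kappa*\nu$ by the moves with simplices $(\mu\setminus u)*\kappa*\nu$, where $u$ runs through the vertices of $\mu$ in any order.

\emph{Step 2: stellar subdivisions.} Let $\mu$ be an interior face of a $d$-manifold $K$. We show that its stellar subdivision by a vertex $v$ of a new height is a composite of moves. If $\mu$ is a $d$-simplex, it is a single move. Otherwise, by induction, moves change the link of $\mu$ into the boundary $\partial\nu_0$ of a simplex, using only new heights.

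A move $\kappa*\partial\nu\to\partial\kappa*\nu$ of the link is induced by the move $(\mu*\kappa)*\partial\nu\to\partial(\mu*\kappa)*\nu$ of $K$. The complex $(\mu*\kappa)*\partial\nu$ is embedded in $K$, because its vertices have distinct heights. We obtain complexes $K=K_0,\dots,K_k$. Let $K_j'$ be the stellar subdivision of $K_j$ at $\mu$. Then $K_{j+1}'$ arises from $K_j'$ by
\begin{equation*}
\partial\mu*(v*\kappa)*\partial\nu\ \longrightarrow\ \partial\mu*\partial(v*\kappa)*\nu ,
\end{equation*}
and $K_k'$ arises from $K_k$ by $\partial\nu_0*\mu\to\partial\nu_0*\partial\mu*v$. Both are covered by Step 1, so $K_0$ and $K_0'$ are related by moves. Taking $\mu$ to be a vertex shows that the height of an interior vertex can be changed to any new value.

\emph{Step 3: the simplicial cases.} Subdivide all interior faces in order of decreasing dimension, with distinct new heights. If $K$ is closed, or is a ball bounded by $\partial\Delta^d$, the result is a simplicial complex with distinct heights. Apply Pachner's theorem, giving new heights to new vertices, and then correct the heights by Step 2. This proves (1), and also (2) for the boundary $\partial\Delta^d$.

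\emph{Step 4: other boundaries.} By (1) in dimension $d-1$, it suffices to prove (2) for a boundary $\Sigma$, assuming it for the boundary $\Sigma'$ obtained from $\Sigma$ by one move $\kappa*\partial\nu\to\partial\kappa*\nu$.

Let $D$ be a ball bounded by $\Sigma$. The link of $\kappa$ in $D$ is a ball of dimension less than $d$, bounded by $\partial\nu$. By induction, moves change it into the single simplex $\nu$. We may assume that at least one move is used. Lift these moves to $D$ as in Step 2. The last one creates $\nu$ as an interior face. The resulting ball therefore contains the simplex $\kappa*\nu$, which meets $\Sigma$ exactly in $\kappa*\partial\nu$. Removing this simplex leaves a ball bounded by $\Sigma'$. Doing the same for any second ball bounded by $\Sigma$, and applying (2) for $\Sigma'$, completes the proof.
\end{proof}

\end{document}
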